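\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{{\bf m}}

\begin{document}

\title[The type of a union of plane curves]
{An elementary approach to the type of a union of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abe, Dimca and Pokora proved that adding a curve of degree $e$ to a reduced plane curve raises its type by at most $e$, and by exactly $e$ when the added curve is smooth and transversal and a numerical condition holds. We give a short proof which uses only Koszul relations and Noether's $AF+BG$ theorem, in place of logarithmic bundles and their cohomology. The same computation determines all the exponents of such a transversal union, and shows that the numerical condition is necessary as well as sufficient.
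\end{abstract}

\maketitle

\section{Introduction}

Let $C:f=0$ be a reduced curve of degree $d\geq 1$ in $\PP^2$, with $f$ a form in the graded ring $S=\C[x,y,z]$, and let $\mm=(x,y,z)$. A vector $\theta\in S^3$ acts on $S$ as the derivation $\theta(g)=\theta\cdot\nabla g$, and it has degree $k$ if its components lie in $S_k$. The Jacobian syzygies and the logarithmic derivations of $f$ form the graded modules
$$D_0(f)=\{\theta \in S^3 : \theta(f)=0\} \ \text{ and } \ D(f)=\{\theta \in S^3 : \theta(f)\in (f)\}.$$
The degrees $d_1\leq d_2\leq\ldots\leq d_m$ of a minimal system of homogeneous generators of $D_0(f)$ are the {\it exponents} of $C$. In \cite{ADP}, Abe, Dimca and Pokora sort plane curves according to their {\it type}
$$t(C)=d_1+d_2+1-d,$$
which is $0$ for free curves and $1$ for plus-one generated curves.

Their main general result describes the type of a union, and it consists of the two theorems below. From now on $C_1:f_1=0$ and $C_2:f_2=0$ are reduced curves of degrees $e_1$ and $e_2$ without a common component, and
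$$C=C_1\cup C_2, \quad f=f_1f_2, \quad d=e_1+e_2.$$
We write $d_1,\ldots,d_m$ for the exponents of $C_1$, and $d_1',d_2',\ldots$ for those of $C$.

\begin{thm}[{\cite[Theorem 1.4]{ADP}}]
\label{thmA}
For all such $C_1$ and $C_2$ one has
$$t(C)\leq \min\{t(C_1)+e_2,\ t(C_2)+e_1\}.$$
\end{thm}

We call $C_2$ {\it transversal} to $C_1$ if the two curves meet in $e_1e_2$ distinct points.

\begin{thm}[{\cite[Theorem 1.7]{ADP}}]
\label{thmB}
Assume that $C_2$ is smooth and transversal to $C_1$, and that $d_2\leq e_1-2$. Then
$$d_1'=d_1+e_2, \quad d_2'=d_2+e_2\leq d-2 \quad \text{and} \quad t(C)=t(C_1)+e_2.$$
\end{thm}

In \cite{ADP}, Theorem \ref{thmA} is deduced from the bound on $d_1'$ in \cite[Theorem 5.1]{DIS} and from the exact sequence defining the Bourbaki ideal. Theorem \ref{thmB} lies deeper. Its proof there relies on the exact sequence of sheaves of Schenck, Terao and Yoshinaga \cite{STY}, see also \cite{DIS}, which relates the logarithmic bundles of $C_1$ and $C$ and identifies their quotient as a line bundle on $C_2$.

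This note proves both theorems without any of these results. For Theorem \ref{thmA} we keep the idea of \cite{ADP,DIS}, which is to multiply derivations by $f_2$, and reduce the argument to an inclusion of vector spaces. For Theorem \ref{thmB} we replace the sheaves by the following formula, whose proof is a few lines of vector algebra.

\begin{prop}
\label{propK}
Assume that $C_2$ is smooth and transversal to $C_1$. Then
$$D(f)=SE+f_2D(f_1)+S\eta,$$
where $E=(x,y,z)$ is the Euler derivation and $\eta=\nabla f_1\times\nabla f_2$ has degree $d-2$.
\end{prop}

Since the formula holds in every degree, it gives more than Theorem \ref{thmB}.

\begin{thm}
\label{thmC}
Assume that $C_2$ is smooth and transversal to $C_1$. If $\eta\in\mm D_0(f_1)$, then the exponents of $C$ are, up to order,
\begin{equation}
\label{list}
d_1+e_2,\ \ldots,\ d_m+e_2,\ d-2.
\end{equation}
If $\eta\notin\mm D_0(f_1)$, then $C_2$ is a line, $e_1-1$ is an exponent of $C_1$, and the exponents of $C$ are obtained by deleting from \eqref{list} one term equal to $d-1$.
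\end{thm}

\begin{cor}
\label{corA}
If $C_2$ is smooth and transversal to $C_1$ and $d_2>e_1-2$, then
$$t(C)=t(C_1)+e_2-1.$$
\end{cor}

Dimca and Sticlaru observed in examples that a quartic of type $3$ keeps its type when a generic line is added, and asked for a general statement \cite[Remark 5.9 (i)]{DS3}. Corollary \ref{corA} provides one.

A curve of type $2$ has type $2A$ (resp. $2B$) if it has three (resp. four) exponents. The next corollary contains \cite[Theorems 1.15 and 1.16]{ADP}. The second of these has the longest proof in that paper.

\begin{cor}
\label{corB}
Let $C_2$ be transversal to $C_1$.
\begin{enumerate}
\item If $C_1$ is a line arrangement of type $1$ with exponents $(d_1,d_2,d_3)$ and $C_2$ is a line, then $C$ has type $2B$ and exponents $(d_1+1,d_2+1,d_3+1,d_1+d_2-1)$.
\item If $C_1$ is a free curve with exponents $(d_1,d_2)$, where $d_1\geq 1$, and $C_2$ is a smooth conic, then $C$ has type $2A$ and exponents $(d_1+2,d_2+2,d_1+d_2+1)$.
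\end{enumerate}
\end{cor}

The ingredients of our proof have appeared before. The derivation $\eta$ is the one attached to a pencil of curves by Vall\`es \cite{V} and Dimca \cite{D}. Explicit formulas for the vector fields tangent to smooth transversal curves are a standard tool in the theory of plane foliations and of Darboux integrability, see \cite{CLN,CLPZ,CLPW}. Proposition \ref{propK} is a graded formula of this kind, in which $C_1$ may have arbitrary singularities. For nodal curves with smooth components, explicit minimal generators of $D_0(f)$ are given in \cite{DSgen}, and the addition of a smooth conic to a free curve is studied in \cite{Mconic}. Lemma \ref{lemV} below is a rewording of a known fact, compare \cite[Proposition 3.7 and Lemma 3.9]{MSaito}.

Section 2 recalls the classical facts we need. Section 3 contains the complete proofs of Theorems \ref{thmA} and \ref{thmB}, and the additional results are proved in Section 4.

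\section{Preliminaries}

The dot product on $S^3$ is the standard bilinear one, so that
\begin{equation}
\label{triple}
(a\times b)\times c=(a\cdot c)\,b-(b\cdot c)\,a.
\end{equation}
Euler's formula $E(g)=(\deg g)g$ gives, for any non-constant form $g$,
\begin{equation}
\label{split}
D(g)=SE\oplus D_0(g).
\end{equation}
As $f_1$ and $f_2$ are coprime, the Leibniz rule gives
\begin{equation}
\label{cap}
f_2D(f_1)\subset D(f_1)\cap D(f_2)=D(f).
\end{equation}

\subsection{Two classical facts}

\begin{enumerate}
\item[(K)] {\it Let $u,\theta\in S^3$ be homogeneous, with $u(p)\neq 0$ for all $p\in\C^3\setminus\{0\}$. If $\theta\cdot u=0$, then $\theta=v\times u$ for some homogeneous $v\in S^3$.}

\item[(N)] {\it If $C_2$ is transversal to $C_1$, then $\nabla f_1$ and $\nabla f_2$ are linearly independent at each point of $C_1\cap C_2$, and every form vanishing at all these points lies in the ideal $(f_1,f_2)$.}
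\end{enumerate}

When $\deg u>0$, the components of $u$ form a regular sequence, and (K) says that their relations are generated by the Koszul relations \cite[Corollary 17.5]{E}. When $u$ is constant, take $v=c\times\theta$, where $c\in\C^3$ and $c\cdot u=1$. The two claims in (N) are B\'ezout's theorem and the simplest case of Noether's $AF+BG$ theorem \cite[Sections 5.3 and 5.5]{F}.

\subsection{The first two exponents}

Let $K=\C(x,y,z)$. For a reduced curve $g=0$ and an integer $k$, let $V_k(g)\subset K^3$ be the $K$-vector space spanned by $E$ and $D(g)_k$.

\begin{lem}
\label{lemV}
For $j=1,2$, the $j$-th exponent of the curve $g=0$ is at most $k$ if and only if $\dim V_k(g)>j$.
\end{lem}

\begin{proof}
By \eqref{split}, the $K$-span of $D_0(g)_k$ has dimension $\dim V_k(g)-1$. Let $r_1,r_2$ be the first two minimal generators of the rank two module $D_0(g)$. This span is $0$ for $k<\deg r_1$, it is $Kr_1$ for $\deg r_1\leq k<\deg r_2$, and it contains $r_1$ and $r_2$ for $k\geq\deg r_2$. It remains to check that $r_2\notin Kr_1$. The components of $r_1$ have no common factor, since $\deg r_1$ is minimal. Hence $Kr_1\cap S^3=Sr_1$, which does not contain $r_2$.
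\end{proof}

\section{The proofs of Theorem \ref{thmA}, Proposition \ref{propK} and Theorem \ref{thmB}}

\subsection{Proof of Theorem \ref{thmA}}

By \eqref{cap} we have $V_k(f_1)\subset V_{k+e_2}(f)$ for all $k$. Lemma \ref{lemV} with $k=d_j$ gives
\begin{equation}
\label{upper}
d_j'\leq d_j+e_2 \ \text{ for } j=1,2.
\end{equation}
Hence $t(C)\leq d_1+d_2+2e_2+1-d=t(C_1)+e_2$, and the other bound follows by symmetry. \qed

\subsection{Proof of Proposition \ref{propK}}

The right-hand side lies in $D(f)$, by \eqref{cap} and because $\eta(f_1)=\eta(f_2)=0$. Conversely, let $\theta\in D(f)=D(f_1)\cap D(f_2)$ be homogeneous. After subtracting a multiple of $E$ we may assume that $\theta(f_2)=0$. Since $C_2$ is smooth, (K) gives
$$\theta=v\times\nabla f_2, \ \text{ and hence } \ v\cdot\eta=-\theta(f_1)\in(f_1).$$

Let $p\in\C^3$ represent a point of $C_1\cap C_2$. Both $p$ and $\eta(p)$ are orthogonal to the independent vectors $\nabla f_1(p)$ and $\nabla f_2(p)$, so $\eta(p)$ is a non-zero multiple of $p=E(p)$. As $v\cdot\eta$ vanishes at $p$, so does $v\cdot E$. By (N) and Euler's formula, there are forms $A$ and $B$ such that
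\begin{equation}
\label{AB}
v\cdot E=e_1Af_1+e_2Bf_2=(A\nabla f_1+B\nabla f_2)\cdot E.
\end{equation}
Now (K), applied with $u=E$, gives $v=A\nabla f_1+B\nabla f_2+w\times E$ for some $w\in S^3$. Taking the cross product with $\nabla f_2$ and using \eqref{triple}, we get
$$\theta=A\eta+w(f_2)E-e_2f_2w.$$
Since $\theta$, $\eta$ and $E$ belong to $D(f_1)$, the form $f_1$ divides $f_2w(f_1)$. Therefore $w\in D(f_1)$, as required. \qed

\subsection{Proof of Theorem \ref{thmB}}

Let $j\in\{1,2\}$ and $k=d_j-1$. By hypothesis $k+e_2<d-2=\deg\eta$, so Proposition \ref{propK} gives $V_{k+e_2}(f)=V_k(f_1)$. Since $d_j>k$, Lemma \ref{lemV} shows that $d_j'>k+e_2$. Together with \eqref{upper} this yields $d_j'=d_j+e_2\leq d-2$, and hence $t(C)=t(C_1)+e_2$. \qed

\begin{rk}
For Theorem \ref{thmB} even Noether's theorem can be avoided. Only derivations $\theta$ of degree less than $d-2$ are involved, and for them $v\cdot E$ has degree $\deg\theta-e_2+2<e_1$. This form vanishes at $e_1e_2$ points of the irreducible curve $C_2$. By B\'ezout's theorem it is divisible by $f_2$, which is \eqref{AB} with $A=0$.
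\end{rk}

\section{The proofs of Theorem \ref{thmC} and of Corollaries \ref{corA} and \ref{corB}}

\subsection{Proof of Theorem \ref{thmC}}

Let $r_1,\ldots,r_m$ be minimal homogeneous generators of $M=D_0(f_1)$, and let $M'=f_2M+S\eta\subset M$. Proposition \ref{propK} and \eqref{split} give $D(f)=SE\oplus M'$, so $D_0(f)\cong M'$ as graded modules. The module $M'$ is generated by $f_2r_1,\ldots,f_2r_m,\eta$. Recall that a homogeneous generating set is minimal exactly when all its relations have their coefficients in $\mm$. Consider a relation
$$a_1f_2r_1+\ldots+a_mf_2r_m+c\eta=0.$$
The form $f_2$ is irreducible, and it does not divide $\eta$, which is non-zero at the points of $C_1\cap C_2$. Hence $c=f_2c'\in\mm$ for some $c'\in S$, and
\begin{equation}
\label{rel}
a_1r_1+\ldots+a_mr_m+c'\eta=0.
\end{equation}

If $\eta\in\mm M$, then \eqref{rel}, read in $M/\mm M$, shows that all the $a_j$ lie in $\mm$. So our generating set is minimal, and its degrees are listed in \eqref{list}.

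If $\eta\notin\mm M$, we may choose the $r_j$ so that $r_s=\eta$ for some $s$. Then $f_2r_s$ is redundant. The other generators form a minimal set, because \eqref{rel} with $a_s=0$ again forces all the $a_j$ to lie in $\mm$. Moreover, $\eta$ is a combination of the three syzygies
\begin{equation}
\label{kos}
\nabla f_1\times(1,0,0), \quad \nabla f_1\times(0,1,0), \quad \nabla f_1\times(0,0,1)
\end{equation}
in $M$, with the partial derivatives of $f_2$ as coefficients. So in this case $e_2=1$, $d_s=\deg\eta=e_1-1$, and the discarded generator has degree $d-1$. \qed

\subsection{Proof of Corollary \ref{corA}}

The syzygies \eqref{kos} have degree $e_1-1$ and, together with $E$, they span $K^3$. Hence $d_2\leq e_1-1$ by Lemma \ref{lemV}, and our hypothesis gives $d_2+e_2=d-1$. Whether or not this term is deleted from \eqref{list}, the two smallest terms are $d_1+e_2$ and $d-2=d_2+e_2-1$, in some order. Thus $t(C)=t(C_1)+e_2-1$. \qed

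\subsection{Proof of Corollary \ref{corB}}

In case (1) we have $e_1=d_1+d_2$, and the lines of $C_1$ are not all concurrent, since $C_1$ is not free. Here, and only here, we use Schenck's bound \cite[Corollary 3.5]{Sch}: all the exponents of such an arrangement of $e_1$ lines are at most $e_1-2$. In case (2) we have $e_1=d_1+d_2+1$ and $e_2=2$. So in both cases the second alternative of Theorem \ref{thmC} is excluded and $d_m\leq e_1-2$. It follows that \eqref{list} gives the exponents of $C$ in non-decreasing order, and that $t(C)=t(C_1)+e_2=2$. \qed

\begin{ex}
If $C_2$ is a transversal line and $d_1=e_1-1$, then $\eta$ is a non-zero syzygy of $f_1$ of minimal degree, so the second alternative of Theorem \ref{thmC} occurs. A smooth conic, with exponents $(1,1,1)$, thus gives a union with exponents $(1,2,2)$. A quartic with a single node, with exponents $(3,3,3,4)$, gives a union with exponents $(3,4,4,5)$. These values agree with the direct computations in \cite[Section 3]{ADP} and \cite[Example 5.6]{DS3}.
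\end{ex}

\end{document}
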